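\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Few-fermion thermometry at the fundamental bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A few-fermion thermometer that reaches the precision bound of equilibrium thermometry is constructed. It consists of $N$ two-component fermions with repulsive contact interactions in a spin-independent one-dimensional trap with $N$ wells. Moving one atom out of a side well switches on the spin exchange between all atoms. It is proved that, for every $N$, the low-energy spectrum can be brought arbitrarily close to the optimal one: a single ground state and an exponentially degenerate excited level. Checking whether the side well is occupied then extracts the whole quantum Fisher information. A second realization, a Hubbard chain of triangles, has explicit error bounds and energy scales polynomial in $N$. In both systems the squared signal-to-noise ratio grows as $(N\ln2)^2/4$, which is shown to be out of reach for every Ising network of bounded connectivity.
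\end{abstract}

\maketitle

\section{Introduction}
The precision of a thermalized quantum probe is set by its heat capacity, and hence by its energy levels \cite{Review}. Correa \textit{et al.} \cite{Correa} showed that the best probe of a given dimension has one ground state and places all other states in a single excited level. For $N$ spins this gives a heat capacity of about $(N\ln2)^2/4$. The difficulty is to obtain such a spectrum from interactions that occur in nature.

P{\l}odzie\'n, Demkowicz-Dobrza\'nski and Sowi\'nski \cite{PDS} proposed to use the quasi-degenerate spin manifold of strongly repulsive fermions in a harmonic trap. For four atoms they found numerically a quantum Fisher information (QFI) within 40\% of the six-level bound. The simple occupation measurements they studied lose about two further orders of magnitude.

Later progress has come mainly from spin networks. Mok \textit{et al.} \cite{Mok} realized the optimal spectrum with $N$-body couplings. Abiuso \textit{et al.} \cite{Abiuso} asked whether two-body local interactions can reach the limit. Their Star model reaches it asymptotically, but couples one spin to all the others. Their short-range Star-chain model, with $m+2$ couplings per hub, reaches the fraction $m^2/(m+1)^2$. Recently L\'opez Gonz\'alez \textit{et al.} \cite{Lopez} reduced the finite-size deficit with $k$-body couplings, again of unbounded connectivity.

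Here we show that contact interactions suffice. We keep the Hamiltonian of Ref.~\cite{PDS} and change only the shape of the trap. For every $N$, the resulting thermometer attains the bound of Ref.~\cite{Correa} for $M+1$ levels to any accuracy, where $M$ is the number of spin configurations. A yes-or-no measurement on one well attains it as well. The result also holds in a Hubbard model with at most four neighbors per site, so that short range costs nothing in the prefactor.

The idea of switching a degeneracy with one binary degree of freedom comes from the Star model \cite{Abiuso}. In our case the switch is the position of an atom, which reaches all spins by moving among them. Doping-induced magnetism is well known \cite{Nagaoka,Haerter}, and our lattice version relies on an exact solution by Kim \cite{Kim}. Spin entropy has also been linked to charge signals in quantum dots \cite{Hartman} and to double-occupancy thermometry in optical lattices \cite{DeLeo}.

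In section~II we recall the bound and prove that Ising networks of bounded connectivity miss it. In section~III we introduce the two fermionic systems and derive their spectra. In section~IV we prove the main theorems, solve a four-atom example, and discuss the coupling to a sample. Section~V concludes.

\section{The fundamental bound}
We set $\hbar=k_B=1$ and $\beta=1/T$. For the Gibbs state of a Hamiltonian $\hat H$, the QFI ${\cal F}_Q$ and the error after $\nu$ repetitions obey
\begin{equation}
T^2{\cal F}_Q=\mathrm{Var}(\beta\hat H),\qquad
\frac{\Delta T}{T}\ge\frac{1}{\sqrt{\nu T^2{\cal F}_Q}} .
\end{equation}
Among systems with $M+1$ levels, the maximum of $T^2{\cal F}_Q$ is \cite{Correa}
\begin{equation}\label{bound}
f(M+1)=\frac{z^2-4}{4},\qquad e^{z}=M\,\frac{z+2}{z-2},\quad z>2 .
\end{equation}
It is attained by one ground state and $M$ degenerate states at energy $zT$. The function $f$ is increasing, and $f(M+1)\sim(\ln M)^2/4$ for large $M$. For example, $f(6)\approx1.44$ and $f(7)\approx1.62$.

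The loss found in the Star-chain model cannot be removed by a better choice of Ising couplings.

\begin{proposition}\label{ising}
Let $\hat H$ be diagonal in the $\sigma^z$ basis of $N$ spins, with couplings of any strength and any order. If each spin interacts with at most $d$ others, then
\begin{equation}
T^2{\cal F}_Q\le\Big[\frac N2(\ln2-c_d)+2\Big]^2+4,\quad c_d=\frac{2^{-d-2}}{d^2+1}.
\end{equation}
\end{proposition}

\pf Let $p(\sigma)$ be the Gibbs distribution and $s=-\ln p$, so that $T^2{\cal F}_Q=\mathrm{Var}(s)$. Let $s_*$ be the minimum of $s$, attained at $\sigma^*$. Define $R\ge s_*$ by $e^{R/2}=\sum_\sigma\sqrt{p(\sigma)}=\langle e^{s/2}\rangle$, and put $W=R-s_*$. Markov's inequality gives $\mathrm{Prob}(s>R+u)\le e^{-u/2}$. Since $|s-s_*-W/2|\le W/2+(s-R)_+$,
\begin{equation}\label{var}
\mathrm{Var}(s)\le W^2/4+2W+8 .
\end{equation}

Choose greedily a set $I$ of at least $N/(d^2+1)$ spins with mutual distance at least three in the interaction graph. Given the other spins, those in $I$ are independent, and their conditional probabilities $p_i(\pm)$ depend on disjoint sets of neighbors. Let $q_i$ be the probability of $\sigma_i^*$ when the neighbors of $i$ agree with $\sigma^*$. Then $p(\sigma^*)\le\prod_iq_i$, so $s_*\ge\sum_{i\in I}(1-q_i)$. The Cauchy--Schwarz inequality over the spins outside $I$ gives
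\begin{align*}
e^R&\le\sum_{\sigma|_{I^c}}\prod_{i\in I}\Big[1+2\sqrt{p_i(+)p_i(-)}\Big]\\
&\le2^N\prod_{i\in I}\Big[1-2^{-d}\Big(\tfrac12-\sqrt{q_i(1-q_i)}\Big)\Big].
\end{align*}
As $q+\sqrt{q(1-q)}\le(1+\sqrt2)/2<5/4$, the two estimates yield $W\le N\ln2-2^{-d-2}|I|$. Inserting this in \eqref{var} proves the claim. \eop

\section{The system}
Both systems below have two relevant charge sectors. In sector $B$ each well holds one atom and the spins are almost free. In sector $A$ one atom has been displaced and the spins are locked in a unique state. We write $M=\binom{N}{N_\uparrow}$ if the spin populations are fixed, and $M=2^N$ if they also thermalize.

\subsection{One-dimensional trap}
Consider $N\ge2$ spin-$\frac12$ fermions with the Hamiltonian
\begin{equation}\label{ham}
\hat H=\sum_i\Big[-\frac12\partial_i^2+V(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j),
\end{equation}
where $g>0$, and the mass and the well spacing are set to one. The trap has hard walls at $x=-1$, $0$ and $N$, and
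\begin{equation}\label{trap}
V(x)=\begin{cases}v,&-1<x<0,\\[2pt]
-\alpha\sum_{j=1}^{N-1}\delta(x-j),&0<x<N.\end{cases}
\end{equation}
Thus a side well adjoins a main box with $N-1$ narrow wells. The side well is empty in sector $A$ and holds one atom in sector $B$.

We first find the orbitals of the main box at large $\alpha$. Let $O_{jn}=\sqrt{2/N}\sin(\pi jn/N)$ for $1\le j,n\le N-1$; this matrix is orthogonal. Let $\tau_\kappa(x)=\sinh[\kappa(1-|x|)]/\sinh\kappa$ for $|x|\le1$, and zero otherwise. The function $u_n=\sum_jO_{jn}\tau_{\kappa_n}(x-j)$ is an eigenfunction with energy $-\kappa_n^2/2$ when the jump condition
\begin{equation}
\kappa_n\,\frac{\cosh\kappa_n-\cos(\pi n/N)}{\sinh\kappa_n}=\alpha
\end{equation}
holds. This gives $N-1$ distinct levels with $\kappa_n=\alpha+O(\alpha e^{-\alpha})$. Another eigenfunction is
\begin{equation}
\psi(x)=\sqrt{2/N}\,\sin\pi x ,
\end{equation}
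which vanishes at all the wells. It has $N-1$ interior nodes, so it is the $N$th orbital. Its energy $\pi^2/2$ equals the lowest energy in the side well at $v=0$.

At $g=\infty$ the spectrum is that of spinless fermions, with each level repeated $M$ times. For $v=0$ the lowest energy $E_*$ is attained by exactly two Slater determinants. Both fill all the $u_n$, and the last atom occupies either $\psi$ (sector $A$) or the side well (sector $B$). All other levels lie a finite distance above.

The splitting at finite $g$ is described by the spin chain of Refs.~\cite{Volosniev,Deuretzbacher}. We include a proof that covers our singular potential. Put $L$ atoms in the main box, and let $E_L$ be the sum of the lowest $L$ orbital energies. Let $\Psi_F$ be the determinant of these orbitals, normalized on ${\cal S}=\{0<x_1<\dots<x_L<N\}$. On the face $\Gamma_k=\{x_k=x_{k+1}\}$, integrated over its $L-1$ independent coordinates, define
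\begin{equation}\label{Jdef}
w_k=(\partial_{k+1}-\partial_k)\Psi_F,\qquad J_k=\frac12\int_{\Gamma_k}w_k^2 .
\end{equation}

\begin{lemma}\label{strong}
As $g\to\infty$, the levels that tend to $E_L$ equal $E_L+\lambda/g+o(1/g)$. Here $\lambda$ runs over the eigenvalues of $\hat h=-\sum_kJ_k\hat P_k$, and $\hat P_k$ projects the $k$th and $(k+1)$th spins from the left onto the singlet.
\end{lemma}

\pf Restrict the spin-valued wave function to ${\cal S}$. Antisymmetry requires $\hat P_k\Psi=\Psi$ on $\Gamma_k$. The quadratic form of $\hat H-E_L$ is
\[
q_g[\Psi]=q_0[\Psi]+\frac g2\sum_k\int_{\Gamma_k}|\Psi|^2 .
\]
These forms increase to the Dirichlet form. The resolvents are compact, so the eigenvalues and isolated spectral projectors converge \cite{Kato}. Hence there are $g_0,c>0$ such that $q_{g_0}[\Phi]\ge c\|\Phi\|^2$ whenever $\Phi$ is orthogonal to all $\Psi_F\chi$, with $\chi$ a spin vector. Integration by parts gives, for any admissible $\Phi$,
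\begin{equation}\label{green}
q_g[\Psi_F\chi+\Phi]=q_g[\Phi]-\mathrm{Re}\sum_k\int_{\Gamma_k}w_k\langle\hat P_k\chi,\Phi\rangle .
\end{equation}
For orthogonal $\Phi$, completing the square on each face bounds this below by
\[
\frac{\langle\chi,\hat h\chi\rangle}{g-g_0}+c\|\Phi\|^2 .
\]
The min-max principle gives the lower bounds on the levels.

For the upper bounds take $\Phi=g^{-1}\sum_k\phi_k\hat P_k\chi$, where $\phi_k$ is real and smooth and its support meets the boundary only inside $\Gamma_k$. By \eqref{green}, $g\,q_g[\Psi_F\chi+\Phi]$ tends to
\[
\sum_k\langle\chi,\hat P_k\chi\rangle\int_{\Gamma_k}\big(\tfrac12\phi_k^2-w_k\phi_k\big)
\]
uniformly in normalized $\chi$, while the norm of the trial state tends to one. Letting $\phi_k\to w_k$ in $L^2(\Gamma_k)$ and using min-max again completes the proof. \eop

The dependence of exchange constants on lattice filling was studied in Ref.~\cite{Duncan}. For the trap \eqref{trap}, one additional atom changes every constant by an exponentially large factor.

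\begin{lemma}\label{switch}
Fix $N$ and let $\alpha\to\infty$. Then, for some constant $b$,
\begin{align}
\textstyle\sum_kJ_k&=O(\alpha^be^{-2\alpha})&&\text{if }L=N-1,\label{JB}\\
J_k&\to10\pi^2/N\ \text{ for all }k&&\text{if }L=N.\label{JA}
\end{align}
\end{lemma}

\pf Write $\simeq$ when two functions, and their derivatives away from the wells, differ uniformly by at most a power of $\alpha$ times $e^{-\alpha}$. We have $\tau_{\kappa_n}(x-j)\simeq e^{-\alpha|x-j|}$ and $\alpha\|u_n\|^2\simeq1$. Therefore the orthonormal functions
\begin{equation}\label{wannier}
\varphi_j=\sum_nO_{jn}\frac{u_n}{\|u_n\|}\simeq\sqrt\alpha\,e^{-\alpha|x-j|},\quad j<N,
\end{equation}
can replace the $u_n$ in $\Psi_F$. Set $\varphi_N=\psi$.

On $\Gamma_k$, call the coinciding coordinate $x$ and the remaining ordered coordinates $\mathbf x'$. Expanding the determinant in the columns $k$ and $k+1$ gives $w_k=\pm w$, where
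\begin{equation}\label{laplace}
w(x,\mathbf x')=2\sum_{i<j\le L}(-1)^{i+j}\omega_{ij}(x)\,G_{ij}(\mathbf x').
\end{equation}
Here $\omega_{ij}=\varphi_i\varphi_j'-\varphi_i'\varphi_j$, and $G_{ij}$ is the determinant of the other $L-2$ orbitals. The $G_{ij}$ are orthonormal on the ordered domain. The face $\Gamma_k$ is the region where exactly $k-1$ of the coordinates $\mathbf x'$ lie to the left of $x$. These regions partition the domain of $w$, so
\[
\sum_kJ_k=2\sum_{i<j\le L}\|\omega_{ij}\|^2 .
\]
For $i<j<N$, Eq.~\eqref{wannier} gives $\|\omega_{ij}\|^2=O(\alpha^be^{-2\alpha})$. This proves \eqref{JB}.

For $L=N$, the same estimate leaves only the terms $\omega_{jN}G_{jN}$ in \eqref{laplace}, up to an error that vanishes in $L^2$. Put $x=j+u/\alpha$. Since $\psi(j)=0$ and $\psi'(j)^2=2\pi^2/N$, dominated convergence gives
\[
\|\omega_{jN}\|^2\to\frac{2\pi^2}{N}\int_{-\infty}^\infty(1+|u|)^2e^{-2|u|}\,\mathrm du=\frac{5\pi^2}{N},
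\]
with all the weight concentrating at $x=j$. Meanwhile $G_{jN}^2$ concentrates at $\mathbf x'=(1,\dots,j-1,j+1,\dots,N-1)$. Thus the $j$th term is asymptotically supported in $\Gamma_j$, and $J_j\to\frac12\cdot4\cdot5\pi^2/N$. \eop

In sector $A$ we therefore obtain, as $\alpha\to\infty$, a uniform open Heisenberg antiferromagnet. Its ground state is unique for any fixed populations. Indeed, multiply each spin configuration by $(-1)$ raised to its number of inversions. All nonzero off-diagonal elements become negative, adjacent swaps connect all configurations, and the Perron--Frobenius theorem applies. For even $N$ the ground state is a singlet and is unique among all $2^N$ states \cite{LiebMattis}. In either case the gap of $\hat h$ stays bounded away from zero at large $\alpha$.

\subsection{Chain of tweezers}
Few-site Hubbard models can be assembled from optical tweezers \cite{Murmann,Yan}. For even $N\ge4$, take a sawtooth chain of $n=(N-2)/2$ triangles, in which consecutive triangles share one corner. It has $N-1$ sites. Add a side site, labeled $0$, and load $N$ atoms with
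\begin{align}
\hat H&=\hat K+U\sum_{i=0}^{N-1}\hat n_{i\uparrow}\hat n_{i\downarrow}-(U+\mu)\,\hat n_0,\label{hubbard}\\
\hat K&=-t\sum_{\langle ij\rangle,\sigma}(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+\mathrm{h.c.})-t\sum_{i\ge1}d_i(\hat n_i-1).\nonumber
\end{align}
Here $t,\mu>0$, the bonds are those of the chain, and $d_i\in\{2,4\}$ is the number of neighbors of site $i$. Sector $B$ has $n_0=1$. Sector $A$ has $n_0=2$, which leaves one hole in the chain. The populations are either balanced or free.

\begin{lemma}\label{saw}
Let $U\ge12Nt$ and $\Delta=18N^2t^2/U$, and count energies from $-U-2\mu$. Then sector $A$ has one level in $[-\Delta,0]$, and sector $B$ has $M$ levels in $[\mu-\Delta,\mu]$. All other levels of \eqref{hubbard} are at least $2t/N^2-\Delta$.
\end{lemma}

\pf With this energy origin, the side site contributes $0$, $\mu$ and $U+2\mu$ for $n_0=2$, $1$ and $0$. Let $\hat P$ project onto states without double occupancy in the chain. In sector $B$ we have $\hat P\hat K\hat P=0$, on a space of dimension $M$.

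In sector $A$ we use the basis of Kim \cite{Kim}. Given the position of the hole, remove from each triangle its vertex closest to the hole. The remaining pairs, one per triangle, cover every occupied site once. Specify a singlet or one of three triplets on each pair, and orient the pairs cyclically in their triangles. A hop within triangle $k$ moves only the pair of that triangle, preserves its spin state, and reverses its orientation. The creation operator of a singlet is symmetric in its two sites, and that of a triplet is antisymmetric. The hopping amplitude is therefore $-ts_k$, with $s_k=1$ for the singlet and $s_k=-1$ for a triplet. For fixed pair states, $\hat P\hat K\hat P$ acts on the hole amplitude $\phi$ with quadratic form $tQ$, where
\begin{equation}
Q=\sum_{k=1}^n\ \sum_{\langle ij\rangle\in\triangle_k}(\phi_i-s_k\phi_j)^2 .
\end{equation}
Constant $\phi$ with singlets on all pairs has energy zero.

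Let $\phi$ be any other real normalized eigenvector, and choose $i$ with $\phi_i^2\ge1/(N-1)$. If all $s_k=1$, then $\phi$ is orthogonal to the constant and has the opposite sign at a site at most $n$ bonds from $i$. Cauchy--Schwarz along that path gives $\phi_i^2\le nQ$. If some $s_k=-1$, follow a shortest path of at most $n-1$ bonds from $i$ to triangle $k$, go around it, and return. The signs on this walk multiply to $-1$, so the bond differences telescope to $2\phi_i$. Hence $4\phi_i^2\le[4(n-1)+3]Q$. In both cases $Q\ge1/[n(N-1)]>2/N^2$.

It remains to treat finite $U$. We can write
\[
\hat K=-t\sum_{\langle ij\rangle,\sigma}\big[(\hat c_{i\sigma}+\hat c_{j\sigma})^\dagger(\hat c_{i\sigma}+\hat c_{j\sigma})-1\big],
\]
and each bracket has eigenvalues $\pm1$. Thus $\|\hat K\|\le3Nt$. For $\Psi_1=\hat P\Psi$ and $\Psi_2=\Psi-\Psi_1$, the cross term of $\hat K$ is bounded by
\[
6Nt\|\Psi_1\|\|\Psi_2\|\le\Delta\|\Psi_1\|^2+\tfrac U2\|\Psi_2\|^2 .
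\]
The chain Hamiltonian is therefore at least $(\hat P\hat K\hat P-\Delta)\oplus U/4$. Its lowest levels are also bounded above by those of $\hat P\hat K\hat P$. By min-max, they lie at most $\Delta$ below those values, and all further levels are at least $U/4$. Finally, for $n_0=0$ the chain contains a doubly occupied site and the energy exceeds $U$. \eop

\section{Measurement protocols}
The readout asks only whether the system is in sector $A$. In the trap, one checks whether the side well is empty. In the tweezer chain, one checks whether site $0$ holds two atoms. No spin resolution is needed. We denote the Fisher information of this binary measurement by ${\cal F}_{\mathtt{Side}}$; binary readouts in general are studied in Ref.~\cite{Hovhannisyan}.

\begin{lemma}\label{read}
Let $M\ge2$ and $0<\epsilon\le1$, and let $z$ be given by \eqref{bound}. Suppose that, for some energy origin, the eigenvalues $y$ of $\beta\hat H$ consist of:

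(i) one level in sector $A$ with $|y|\le\epsilon$;

(ii) $M$ levels outside $A$ with $|y-z|\le\epsilon$;

(iii) other levels $y\ge0$ with $\sum(1+y)^2e^{-y}\le\epsilon$.

\noindent Then $T^2{\cal F}_{\mathtt{Side}}$ and $T^2{\cal F}_Q$ both equal $f(M+1)[1+O(\epsilon)]$, with an absolute constant.
\end{lemma}

\pf Let $Z_A,m_A,v_A$ be the partition function and the conditional mean and variance of $y$ in $A$. Use a bar for the complement. With $p=Z_A/(Z_A+\bar Z)$ we have $T\partial_Tp=p(1-p)(m_A-\bar m)$. Hence
\begin{align}
T^2{\cal F}_{\mathtt{Side}}&=p(1-p)(\bar m-m_A)^2,\label{side}\\
T^2{\cal F}_Q&=T^2{\cal F}_{\mathtt{Side}}+p\,v_A+(1-p)\bar v .\nonumber
\end{align}
For $M\ge2$ one has $z>2.6$, so $r=Me^{-z}=(z-2)/(z+2)$ lies in $(0.13,1)$. Using $|y-z|\le z(1+y)$ for the levels (iii), we find
\begin{align*}
Z_A&=1+O(\epsilon),&m_A&=O(\epsilon),&v_A&=O(\epsilon),\\
\bar Z&=r+O(\epsilon),&\bar m&=z+O(z\epsilon),&\bar v&=O(z^2\epsilon).
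\end{align*}
The claim follows from $f(M+1)=rz^2/(1+r)^2>z^2/10$. \eop

\begin{theorem}\label{main}
Consider the Hamiltonian \eqref{ham} in the trap \eqref{trap}, with any fixed $N_\uparrow,N_\downarrow\ge1$, or with even $N$ and free populations. Let $\lambda_\alpha$ be the lowest eigenvalue of $\hat h$ for $L=N$, and set
\begin{equation}
T=e^{-\alpha}/g,\qquad v=\lambda_\alpha/g+zT .
\end{equation}
Then, taking first $g\to\infty$ and then $\alpha\to\infty$,
\begin{equation}
\lim T^2{\cal F}_{\mathtt{Side}}=\lim T^2{\cal F}_Q=f(M+1).
\end{equation}
\end{theorem}

\pf Count energies from $E_*+\lambda_\alpha/g$ and let $g\to\infty$ at fixed large $\alpha$. By Lemma~\ref{strong}, the lowest $M$ values of $y$ in sector $A$ tend to $e^\alpha(\lambda-\lambda_\alpha)$. One of them is zero. The others exceed $\gamma e^\alpha$, where $\gamma>0$ is independent of $\alpha$ by \eqref{JA} and the uniqueness of the Heisenberg ground state.

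In sector $B$ the atom in the side well is a spectator. The lowest $M$ values tend to $z+e^\alpha\lambda$, now with $\lambda$ an eigenvalue for $L=N-1$. Since $|\lambda|\le\sum_kJ_k$, Eq.~\eqref{JB} puts them within $O(\alpha^be^{-\alpha})$ of $z$.

For large $g$, all remaining energies $E$ exceed a constant $c>0$, and their contribution to (iii) is at most a constant times
\[
\sum e^{-\beta E/2}\le e^{-(\beta/2-1)c}\sum e^{-E}.
\]
The last sum is bounded uniformly in $g$ by comparison with the noninteracting gas. This contribution thus vanishes as $g\to\infty$. Lemma~\ref{read} applies with an $\epsilon$ that tends to zero as $\alpha\to\infty$. \eop

Any prescribed accuracy is therefore reached at finite $\alpha$ and $g$. A given physical temperature is matched by choosing the well spacing. The proof also covers more than two components with equal couplings and fixed populations. Then $\hat P_k$ is the antisymmetrizer, the same Perron--Frobenius argument applies, and $M=N!/\prod_\sigma N_\sigma!$.

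Theorem~\ref{main} gives no rate of convergence in $g$. For the tweezer chain, all requirements are explicit.

\begin{theorem}\label{poly}
Let $N\ge4$ be even and $0<\epsilon\le1$. In the Hamiltonian \eqref{hubbard} choose $\mu=zT$ and
\begin{equation}\label{cond}
\frac tT\ge N^2\Big(2N+\ln\frac1\epsilon\Big),\qquad
\frac Ut\ge\frac{18N^2}{\epsilon}\,\frac tT .
\end{equation}
Then $T^2{\cal F}_{\mathtt{Side}}$ and $T^2{\cal F}_Q$ both equal $f(M+1)[1+O(\epsilon)]$, with a constant independent of $N$.
\end{theorem}

\pf The conditions imply $U\ge12Nt$ and $\beta\Delta\le\epsilon$, so Lemma~\ref{saw} gives (i) and (ii). There are at most $4^N$ other levels, each with $y\ge4N+2\ln(1/\epsilon)-1$. As $(1+y)^2\le4e^{y/2}$, the sum in (iii) is at most $4\sqrt e\,(4/e^2)^N\epsilon<\epsilon$. Now apply Lemma~\ref{read}. \eop

For balanced or free populations, both theorems give
\begin{equation}
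f(M+1)=\frac{(N\ln2)^2}{4}\Big[1+O\Big(\frac{\ln N}{N}\Big)\Big].
\end{equation}
The chain achieves this with at most four neighbors per site. At the same connectivity the Star-chain model gives $4/9$ of this value, and Proposition~\ref{ising} excludes the full value for all Ising networks of bounded connectivity. With free populations, $f(2^N+1)$ even exceeds the maximum $f(2^N)$ over all $N$-qubit Hamiltonians, including those of Refs.~\cite{Mok,Abiuso,Lopez}.

These comparisons are made at equal numbers of spin-$\frac12$ particles. There is no conflict with \eqref{bound}, because atoms also have motional states. Few of these are needed: with free populations, the chain has $2^{N-2}(N+3)$ states that remain at finite energy as $U\to\infty$. The bound for that whole space is thus also attained asymptotically. We make no such claim for the full Hubbard space, which includes the states of energy of order $U$.

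The conditions \eqref{cond} are conservative, as the case $N_\uparrow=N_\downarrow=2$ of Ref.~\cite{PDS} shows. The chain is then one triangle, and the $d_i$ term can be absorbed in the depth of site $0$. Resolving spin and momentum leaves blocks of size at most three. In sector $A$ the lowest level is
\[
\tfrac12(U-2t)-\sqrt{\tfrac14(U+2t)^2+8t^2},
\]
followed by two levels at $-t$. In sector $B$ two levels have energy zero. Four lie at the lowest root of
\[
E(E-U)^2-9t^2E+6t^2U=0,
\]
the secular equation of $\mathrm{diag}(-3t,0,3t)+U(1-|e\rangle\langle e|)$ with $e=(1,1,1)/\sqrt3$. For $U=40t$ these two energies are $-2.1896t$ and $-0.1497t$.

Take $T=t/8$, and tune site $0$ so that the fourfold level lies $3T$ above the ground state. The levels not listed lie more than $25T$ above it and are negligible. We obtain $Z_A=1.0001$, $m_A=0.001$, $\bar Z=0.2292$ and $\bar m=3.157$. Equation~\eqref{side} gives
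\begin{equation}
T^2{\cal F}_{\mathtt{Side}}\approx1.51 .
\end{equation}
This is 93\% of $f(7)$. It exceeds $f(6)\approx1.44$, which limits every measurement on the six-state manifold of the harmonic trap.

Finally, as in Refs.~\cite{Correa,PDS}, we have assumed that the thermometer is in its Gibbs state. The sample must therefore mix the spin states, and an atom must be able to enter and leave the side well. The inner wall may be replaced by a barrier $B\delta(x)$ for this purpose. As $B\to\infty$ the forms again converge monotonically, and $e^{-\beta\hat H}$ and $\hat He^{-\beta\hat H}$ converge in trace norm. Both Fisher informations then approach the values above, so a sufficiently high finite barrier is enough. By continuity, the same holds for a weak link to site $0$.

We have not bounded the equilibration time. We expect it to grow rapidly with $N$, as is also anticipated for spin networks \cite{Abiuso}. Like any probe with the optimal spectrum, the thermometer is most sensitive in a relative temperature window of order $1/z$. The window is moved by changing the depth of the side well.

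\section{Conclusions}
We have shown that repulsive two-component fermions can saturate the fundamental bound of equilibrium thermometry for any particle number. In one dimension this requires only a suitable spin-independent trap, in which the position of one atom decides whether all spins are free or locked. The occupation of one well then carries the whole QFI, so both losses of the harmonic-trap proposal \cite{PDS} are removed. The tweezer realization reaches the optimal quadratic scaling, including its prefactor, with on-site interactions, nearest-neighbor tunneling and polynomial energy scales. The best sensitivity attainable within a fixed equilibration time remains an open question.

\end{document}
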